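\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\partial}
\newcommand{\co}{\colon\thinspace}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CW}{CW^\ast_{\varLambda_K}(F,F)}
\newcommand{\HW}{HW^\ast_{\varLambda_K}(F,F)}
\newcommand{\Cell}{C^{\mathrm{cell}}_{-\ast}(BM_K)}
\newcommand{\M}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\ba}{\boldsymbol a}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Conormal stops and based loops via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

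\begin{document}

\begin{abstract}
Let $K$ be a submanifold of a closed orientable spin manifold $S$, with complement $M_K$. Asplund showed that the wrapped Floer cochains of a cotangent fiber, stopped at the unit conormal of $K$, are isomorphic as an $A_\infty$-algebra to the cellular chains of a Morse theoretic model of the based loop space of $M_K$. We give a shorter proof. The maximum principle, applied to the norm of the covector, shows that the map defined by holomorphic half strips is triangular. One integration by parts shows that its diagonal entries are $\pm1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short proof of Asplund's description \cite[Theorem 1.1]{Asp} of the Floer cochains of a cotangent fiber in the presence of a conormal stop.

Fix a closed orientable spin manifold $S$, a closed submanifold $K\subset S$ of positive codimension, and a point $\xi$ of $M_K=S\setminus K$. Write $L_K$ for the conormal bundle of $K$, $\varLambda_K$ for the unit conormal, and $F$ for the cotangent fiber at $\xi$. Attaching the handle $DT^\ast([0,\infty)\times\varLambda_K)$ to $DT^\ast S$ along $\varLambda_K$ gives a space $W_K$, and $\CW$ denotes the wrapped Floer cochains of $F$ in $W_K$, over $\Z$. The space $BM_K$ of piecewise geodesic loops at $\xi$ has, up to homotopy, one cell for each geodesic loop. The Pontryagin product induces an $A_\infty$-structure on its cellular chains.

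\begin{thm}[Theorems \ref{thm:iso} and \ref{thm:module}]\label{thm:main}
Evaluating holomorphic half strips along their boundary on the zero section defines an isomorphism of $A_\infty$-algebras
\[
\varPsi\co \CW\longrightarrow \Cell\,.
\]
The induced map $\HW\to H_{-\ast}(\varOmega_\xi M_K)$ is an isomorphism of $\Z[\pi_1(M_K)]$-modules.
\end{thm}

Both complexes are generated by geodesic loops. As in \cite{Asp}, we show that the linear term $\varPsi_1$ is triangular with respect to length, with units on the diagonal. This rests on three facts, and each comes from an elementary computation.
\begin{enumerate}
\item \emph{Holomorphic curves do not enter the handle.} We realize $W_K$ as the subset $\{|p|\le1\}$ of $T^\ast S$, for a norm that vanishes on $L_K$. Stokes' theorem then keeps all curves over a compact part of $M_K$. In \cite{Asp} the handle is dealt with by Lagrangian surgery, bounded geometry and monotonicity, none of which we need.
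\item \emph{The boundary loop of a half strip is no longer than its Reeb chord.} Let the chord have length $\ell$. After a change of radial coordinate, $|p|$ is a subharmonic function on the half strip $[0,\infty)\times[0,1]$ which vanishes at $s=0$ and grows like $\ell s$. It is therefore at most $\ell s$, and its derivative at $s=0$ is the speed of the loop. This replaces the Weinstein neighborhood, the cut-off $2$-forms and the expansions in normal coordinates of \cite[Section 4.3]{Asp}.
\item \emph{The trivial half strip is a regular solution and a non-degenerate maximum of the energy of the boundary loop.} Along a solution of the linearized equation, an explicit quadratic expression increases from the index form of the geodesic to zero. This replaces the estimates for approximately holomorphic maps, the unique continuation argument and the additional genericity argument of \cite[Sections 4.4--4.5]{Asp}.
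\end{enumerate}

\subsection{Relation to earlier work}
We keep Asplund's definition of the Floer complex and his overall strategy. The observation that the linearized solutions at the trivial half strip are negative directions of the index form is also his. No result of \cite{Asp} is used. The half strip homomorphism is due to Abouzaid \cite{Abo}, and we claim nothing new about its construction. Like \cite{Asp}, we take from the literature the analytic foundations needed to define the complex. They are listed in Section \ref{sec:cw}.

The comparison of action with length goes back to Cieliebak--Latschev \cite{CL}, see also \cite[Proposition 8.9]{CELN}. Our version is a Schwarz lemma. The subharmonicity behind it is classical in symplectizations, and across the zero section it is familiar from Grauert tubes \cite{LS}. Abbondandolo--Schwarz \cite{AS06,AS15} constructed triangular isomorphisms between Floer and Morse complexes. Their proof that stationary solutions are regular, by a linearized action estimate, is the model for (3). The argument for (1) is a variant of the integrated maximum principle of Abouzaid--Seidel \cite{AbS}, and plays the role of the barrier at the boundary of a Liouville sector \cite{GPS20}.

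For $K=\varnothing$ there is an $A_\infty$-quasi-isomorphism by \cite{AS06,Abo}. Ganatra--Pardon--Shende obtain one for cotangent bundles of non-closed manifolds from their comparison of Fukaya categories with categories of sheaves \cite[Corollary 6.1]{GPS24}. These results do not assert an isomorphism of complexes, and we do not use them.

\subsection{Organization of the paper}
Section \ref{sec:cw} recalls the Floer complex. In Section \ref{sec:map} we describe $W_K$ and the half strip homomorphism. Section \ref{sec:iso} contains the proofs of (2) and (3) and of the isomorphism, and Section \ref{sec:module} treats the module structures. Fact (1) is proved in Appendix \ref{sec:barrier}.

\section{Wrapped Floer cochains generated by Reeb chords}\label{sec:cw}

We use the definition of Ekholm--Lekili \cite[Appendix B.1]{EL}, which involves no Hamiltonian term. Let $F$ be a Lagrangian disk with Legendrian boundary in a Liouville domain. Choose parallel copies $F_0,F_1,\ldots$ of $F$. These are small push-offs by Morse functions with a single minimum, and we place all the minima at one point $\xi$. Any two copies meet transversely, and only at $\xi$.

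The complex $CW^\ast(F,F)$ is freely generated by the Reeb chords of $\dd F$ and by an element $e$ of degree $0$, which represents the intersection point. The \emph{action} $\mathfrak a(a)$ of a chord is the integral of the contact form over it, and $\mathfrak a(e)=0$. The operation $\mu^m$ counts rigid holomorphic disks with boundary on $F_0,\ldots,F_m$. When the output is a chord, such a disk is a building which consists of one disk in the symplectization, with disks and planes in the completed domain attached at its other negative punctures.

We rely on the following standard facts. They concern disks with boundary on the copies of $F$ and on a closed exact graded spin Lagrangian transverse to them.
\begin{enumerate}
\item[(F1)] \emph{Transversality.} For generic copies and a generic almost complex structure $J$, the moduli spaces of disks with a positive Reeb chord puncture are coherently oriented manifolds of the expected dimension. It suffices to vary $J$ on the contact planes. See \cite[Appendix A]{EL} and \cite{Dra,EES}, and \cite{Ekh} for the attached planes.
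\item[(F2)] \emph{Choice of copies.} Below a given action, deforming one sufficiently close system of copies into another identifies their chords and moduli spaces \cite[Section 3 and Appendix A]{EL}. These identifications are built into the definition of $CW^\ast(F,F)$. For given inputs we may thus take the copies as close to $F$ as we wish.
\item[(F3)] \emph{Compactness and gluing.} A sequence of disks of bounded action has a subsequence that converges to a holomorphic building, also when the copies converge to $F$ \cite{BEHWZ,CEL}. The compactified moduli spaces carry fundamental chains, with boundary given by the once broken disks \cite[Appendix A]{EL}. At transverse corners the derivatives decay exponentially, uniformly in such a sequence \cite{RS01}. Hence boundary arcs on the closed Lagrangian converge together with their lengths \cite[Section 2.2]{Abo}.
\end{enumerate}

\section{The stopped cotangent bundle and the map to based loops}\label{sec:map}

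\subsection{An explicit model for the handle attachment}
Identify a tubular neighborhood of $K$ that misses $\xi$ with the normal bundle $N\to K$. Choose a metric on $K$, and a Euclidean structure and an orthogonal connection on $N$. These determine a metric $g$ on the unit sphere bundle of $N$, which we identify with $\varLambda_K$. For $y\in N\setminus K$ put $\tau=1-\log|y|$. For $c\ge0$ let $M_c$ be the compact manifold $M_K\setminus\{\tau>c\}$.

Choose a metric $h$ on $M_K$ which for $\tau\geq0$ has the form
\begin{equation}\label{eq:metric}
h=d\tau^2+\varphi(\tau)^2g\,,\qquad \varphi>0\,,\quad \varphi'>0\text{ on }[0,1)\,,\quad \varphi=1\text{ on }[1,\infty)\,.
\end{equation}
It is complete, and the vector field $V=\varphi(\tau)\dd_\tau$ satisfies
\begin{equation}\label{eq:V}
\nabla V=\varphi'(\tau)\id\,.
\end{equation}
Along a geodesic $\gamma$ this gives $\frac{d}{dt}(\varphi\dot\tau)=\varphi'|\dot\gamma|^2$. So on a non-constant geodesic, $\tau$ has no local maximum with value in $[0,1)$. If it has one with value at least $1$, then the geodesic lies in a level set of $\tau$, as these level sets are totally geodesic. Thus every geodesic loop at $\xi$ lies in the interior of $M_0$, and every closed geodesic lies either there or in $\{\tau\ge1\}$. We take $h$ generic in the interior of $M_0$, so that the geodesic loops at $\xi$ and the closed geodesics in $M_0$ are non-degenerate.

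The connection splits a covector $p$ at $y\in N$ into a horizontal part $p_K\in T^\ast K$ and a vertical part $\eta\in N$. For $0<|y|\le1$ the norm dual to $h$ is
\begin{equation}\label{eq:norm}
|p|^2=|p_K|^2+|y|^2|\eta|^2\,.
\end{equation}
Hence $|p|^2$ extends to a smooth function on $T^\ast S$, whose zero set is $S\cup L_K$. Define
\[
W_K=\{|p|\le1\}\subset T^\ast S\,.
\]

To see that this is the handle attachment from the introduction, let $\lambda=p\,dq$ and consider the map $\varPhi(p_K,y,\eta)=(p_K,\eta,-y)$ of $T^\ast N$. It preserves the right hand side of \eqref{eq:norm}, and $\varPhi^\ast\lambda=\lambda-d\ip y\eta$. It therefore maps
\[
U=W_K\cap\{|y|\le1,\ |\eta|\ge2\}
\]
symplectically onto the disk cotangent bundle of $\{|y|\ge2\}\cong[0,\infty)\times\varLambda_K$ for the product metric, and it takes $L_K\cap U$ to the zero section. The closure of $W_K\setminus U$ is a compact fiberwise convex neighborhood of $S$, that is, a copy of $DT^\ast S$. It meets the handle $U$ in a neighborhood of $\varLambda_K$ in its boundary.

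The canonical forms of the two pieces are joined by
\[
\lambda_K=\lambda-d\bigl(\chi(\log|\eta|)\ip y\eta\bigr)\quad\text{on }U\,,\qquad \lambda_K=\lambda\quad\text{elsewhere}\,,
\]
where $\chi$ is non-decreasing, equal to $0$ for $|\eta|\le2$ and equal to $1$ for $|\eta|\ge3$. Let $R$ be the Reeb field of $\lambda|_{\dd W_K}$. Hamilton's equations for \eqref{eq:norm} give $R\ip y\eta=0$ and $R\log|\eta|=-\ip y\eta$, so
\[
\lambda_K(R)=1+\chi'\,\ip y\eta^2>0\,.
\]
This says that the Liouville field of $\lambda_K$ points out of $W_K$. We write $\widehat W_K$ for the completion of $(W_K,\lambda_K)$. It contains $T^\ast M_1$ with its canonical form.

\begin{rmk}
The metric is an auxiliary choice in the construction of both complexes in Theorem \ref{thm:main}. In \cite{Asp} the end of $M_K$ is given a decreasing warping function. We choose an increasing one because it confines holomorphic curves.
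\end{rmk}

The unparametrized Reeb orbits on $\dd W_K$ do not depend on the primitive of the symplectic form. Over $M_K$ they are the orbits of the geodesic flow of $h$, and by completeness these never reach the fibers over $K$. Consequently the generators $a$ of $\CW$ correspond bijectively to the geodesic loops $\gamma_a\co[0,1]\to M_0$ at $\xi$. The generator $e$ corresponds to the constant loop, and $\mathfrak a(a)$ is the length $L(\gamma_a)$. No closed Reeb orbit meets $\{0<\tau<1\}$. By the Morse index theorem in its symplectic form \cite{Dui,RS95}, the Maslov grading of a chord is minus the Morse index of its geodesic:
\begin{equation}\label{eq:degree}
|a|=-\ind\gamma_a\,.
\end{equation}

\subsection{Almost complex structures}
We identify vectors with covectors using $h$. A tangent vector to $T^\ast M_1$ is written $(X,Y)$, where $X$ is the variation of $q$ and $Y$ is the covariant variation of $p$. Fix a smooth function $\rho\co[0,\infty)\to(0,\infty)$ with $\rho(\theta)=1$ near $0$ and $\rho(\theta)=\theta$ for $\theta\ge1$, and let
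\[
J_h(X,Y)=\bigl(\rho(|p|)^{-1}Y,\,-\rho(|p|)X\bigr)\,.
\]
In a conformal coordinate $s+it$, a map $u=(q,p)$ is $J_h$-holomorphic if and only if
\begin{equation}\label{eq:CRh}
\nabla_sp=\rho\,\dd_tq\,,\qquad \nabla_tp=-\rho\,\dd_sq\,.
\end{equation}
Put
\[
\sigma=\int_0^{|p|}\frac{d\theta}{\rho(\theta)}\,,\qquad \alpha=\frac{\lambda}{|p|}\,,\qquad \mathcal D=\{(X,Y)\mid X,Y\perp p\}\,.
\]
The coordinates $(\sigma,(q,p/|p|))$ identify the complement of the zero section with $(0,\infty)\times ST^\ast M_1$. There $\alpha$ is the contact form of the second factor and $\mathcal D$ is the contact structure. Moreover $J_h\dd_\sigma=R$ and $J_h\mathcal D=\mathcal D$.

We fix a compatible almost complex structure $J$ on $\widehat W_K$, cylindrical at infinity, such that
\begin{enumerate}
\item[(J1)] $J\dd_\sigma=R$ and $J\mathcal D=\mathcal D$ on $(0,\infty)\times ST^\ast M_1$, and
\item[(J2)] $J=J_h$ near the zero section of $T^\ast M_1$ and over $\{0\le\tau\le1\}$.
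\end{enumerate}
By Lemma \ref{lma:barrier}, all the curves we consider lie over $M_0$. The non-compactness of the handle and the Reeb orbits in it therefore play no role, and Section \ref{sec:cw} applies. Conditions (J1) and (J2) leave $J|_{\mathcal D}$ free near the Reeb chords, and we choose it generically.

\subsection{Half strips and the $A_\infty$-homomorphism}
Let $\varOmega=\varOmega_\xi M_K$ be the space of Moore loops at $\xi$, with the compact-open topology. Its normalized cubical chains form an $A_\infty$-algebra $C_{-\ast}(\varOmega)$, whose only non-zero operations are the differential $\dd$ and the Pontryagin product $P(x_2\otimes x_1)=(-1)^{|x_1|}x_1\cdot x_2$. The following is Abouzaid's construction \cite[Section 4]{Abo}.

For a word $\ba=a_1\cdots a_m$ of generators, let $\M(\ba)$ be the moduli space of $J$-holomorphic disks in $\widehat W_K$ whose boundary arcs lie, in order, on $F_0,\ldots,F_m$ and on the zero section $S$. The puncture between $F_{j-1}$ and $F_j$ is an input asymptotic to $a_j$. The two corners on $S$ map to $\xi$, the only point where $S$ meets the copies. We call these disks \emph{half strips}. For $m=1$ the domain is
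\[
T=[0,\infty)\times[0,1]\,,
\]
with the sides $t=0$, $t=1$ and $s=0$ mapping to $F_0$, $F_1$ and $S$. The index formula \cite[Theorem A.1]{CEL} gives
\begin{equation}\label{eq:dim}
\dim\M(\ba)=m-1-\sum_j|a_j|\,.
\end{equation}

Our Lagrangians are exact and meet only at $\xi$. By Stokes' theorem, a disk with no positive Reeb chord puncture has zero area and is constant. This applies to the half strips with all inputs equal to $e$. They are regular, because on each fixed domain the linearized operator has index zero and, by the same area argument, no kernel. In particular $\M(e)$ is a single point. The other half strips are regular by (F1).

The area argument also shows that no disk or strip can split off along $S$. A limit of half strips is thus a row of half strips joined at $\xi$, with the configurations that define the operations $\mu^j$ attached at their inputs. By (F3), the codimension one boundary of the compactification $\Mbar(\ba)$ consists of
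\begin{enumerate}
\item[(i)] the products $\Mbar(\ba')\times\Mbar(\ba'')$ with $\ba=\ba'\ba''$, and
\item[(ii)] the products of $\Mbar(a_1\cdots a_i\,b\,a_{i+j+1}\cdots a_m)$ with the space of disks with inputs $a_{i+1},\ldots,a_{i+j}$ and output $b$.
\end{enumerate}
If a factor was defined using other copies, we attach the trace of the deformation in (F2) as a collar.

The boundary arc of $u$ on $S$ lies in $M_0$. Parametrized by arc length from the corner on $F_0$ to the corner on $F_m$, it is a loop $\ev(u)\in\varOmega$. By (F3), $\ev$ extends continuously to $\Mbar(\ba)$. On (i) it is concatenation, and on (ii) it forgets the second factor. Choose cubical fundamental chains inductively, so that their boundaries are the signed sums of the product chains of (i) and (ii), and define
\[
\varTheta_m(a_m\otimes\cdots\otimes a_1)=(-1)^{\sum_j(j+m)|a_j|}\ev_\ast[\Mbar(\ba)]\,.
\]
A stratum (ii) gives a degenerate chain unless its second factor is rigid. Taking boundaries therefore yields
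\begin{equation}\label{eq:ainf}
\dd\varTheta_m+\sum_{m_1+m_2=m}P(\varTheta_{m_2}\otimes\varTheta_{m_1})
=\sum_{i,j}(-1)^{i+|a_1|+\cdots+|a_i|}\,\varTheta_{m-j+1}(\id^{\otimes(m-i-j)}\otimes\mu^j\otimes\id^{\otimes i})\,.
\end{equation}
The orientation signs depend only on the degrees of the inputs and on the way the domain degenerates, so they are the ones computed in \cite{Abo}. Thus $\varTheta\co\CW\to C_{-\ast}(\varOmega)$ is an $A_\infty$-homomorphism.

\section{The linear term is invertible}\label{sec:iso}

In Section \ref{sub:cells} we pass from $C_{-\ast}(\varOmega)$ to cellular chains by an $A_\infty$-quasi-isomorphism $\varPi$. The rest of the section proves the first half of Theorem \ref{thm:main}.

\begin{thm}\label{thm:iso}
The composition $\varPsi=\varPi\circ\varTheta\co\CW\to\Cell$ is an isomorphism of $A_\infty$-algebras.
\end{thm}

\subsection{The cellular model and its filtration}\label{sub:cells}
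We recall the Morse theory in \cite[Sections 16--17]{Mil}. For $\gamma\in\varOmega$ let $E(\gamma)\in[0,\infty]$ be the energy $\int_0^1|\dot\gamma|^2dt$ of its linear reparametrization by $[0,1]$. In particular $E(\ev(u))=L(\ev(u))^2$.

There are finitely many geodesic loops at $\xi$ below any given length. Choose numbers $0<A_0<A_1<\cdots$ tending to infinity which are not lengths of geodesic loops, so that $(0,A_0)$ contains no such length and each $(A_{k-1},A_k)$ contains at most one. Let $\varOmega_k=\{E\le A_k^2\}$ and $\varOmega_{-1}=\varnothing$. A generator $a$ has \emph{level} $k$ if $\gamma_a\in\varOmega_k\setminus\varOmega_{k-1}$. Generators of the same level have the same action.

Fix $k$ and a sufficiently fine subdivision of $[0,1]$. The loops with domain $[0,1]$ and $E<A_{k+1}^2$ that are geodesic on each subinterval form a finite dimensional manifold $B$. On $B$ the energy is a Morse function, and the sublevel sets $B_j=B\cap\varOmega_j$, $j\le k$, are compact. Its critical points are the geodesic loops, with their usual indices. Replacing each subarc of a loop by the minimal geodesic with the same endpoints defines a deformation retraction
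\[
r\co(\varOmega_k,\varOmega_{k-1})\longrightarrow(B_k,B_{k-1})\,,\qquad E\circ r\le E\,.
\]
It follows that there is a CW complex $\mathcal X=\bigcup_k\mathcal X_k$, where $\mathcal X_k$ is obtained by attaching to $\mathcal X_{k-1}$ a cell $\mathsf c_a$ of dimension $\ind\gamma_a$ for each $a$ of level $k$, and a homotopy equivalence $\mathcal X\to\varOmega$ that restricts to homotopy equivalences $\mathcal X_k\to\varOmega_k$. This is the cell structure on $BM_K$, and $\Cell$ means $C^{\mathrm{cell}}_{-\ast}(\mathcal X)$.

The classes of the cells of level $k$ form a basis of $H_\ast(\varOmega_k,\varOmega_{k-1})$. Let $Z_a\subset B_k$ be the ascending disk of $\gamma_a$ for a gradient flow of $E$. The coefficient of $\mathsf c_a$ in the class of a relative cycle is the intersection number of its image under $r$ with $Z_a$. We have $E\ge\mathfrak a(a)^2$ on $Z_a$, and the Hessian of $E$ is positive definite on $T_{\gamma_a}Z_a$.

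The map $\mathcal X\to\varOmega$ gives a filtered chain map $\iota\co\Cell\to C_{-\ast}(\varOmega)$. Its mapping cone is acyclic and is filtered by acyclic subcomplexes with free quotients, so it has a contraction that preserves the filtration. Hence $\iota$ has a filtered homotopy inverse $\varPi_1$. This map sends a relative cycle of $(\varOmega_k,\varOmega_{k-1})$ to its class in the basis above, plus cells of lower level.

Concatenation is not a cellular map, and the Pontryagin product passes to cellular chains by homotopy transfer \cite{Mar}. That theorem states that if $\varPi_1$ is a chain homotopy equivalence from an $A_\infty$-algebra to a complex, with homotopy inverse $\iota$, then the complex has an $A_\infty$-structure for which $\varPi_1$ extends to an $A_\infty$-homomorphism $\varPi$. The resulting product on $\Cell$ is $\varPi_1P(\iota\otimes\iota)$.

\subsection{A Schwarz lemma for half strips}
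Fix a Reeb chord $a$ of action $\ell$. Let $\M_0(a)$ be defined like $\M(a)$, but with both sides $t=0,1$ of $T$ mapping to $F$ itself. We return to the parallel copies in Section \ref{sub:triangular}.

Near the zero section, the involution $p\mapsto-p$ is antiholomorphic and preserves $F$. By reflection across $s=0$ and removal of singularities, the elements of $\M_0(a)$ are smooth up to the corners of $T$. The same holds for solutions of the linearized equation. Write $\gamma_u(t)=u(0,t)$.

The space $\M_0(a)$ contains the \emph{trivial half strip} $u_a$, given for $s>0$ by
\[
u_a(s,t)=(\ell s,a(\ell t))\in(0,\infty)\times ST^\ast M_0\,.
\]
For small $s$ it is $(q,p)=(\gamma_a(t),s\dot\gamma_a(t))$, so its boundary loop is $\gamma_a$.

\begin{prp}\label{prp:schwarz}
Every $u\in\M_0(a)$ satisfies $|\dot\gamma_u(t)|\le\ell$ for all $t$. If $u\ne u_a$, then $L(\gamma_u)<\ell$.
\end{prp}

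\begin{proof}
The function $f=\sigma\circ u\ge0$ is continuous on $T$, and smooth where it is positive. There, by (J1), the Cauchy--Riemann equation reads
\begin{equation}\label{eq:CR}
\dd_sf=\alpha(\dd_tu)\,,\qquad \dd_tf=-\alpha(\dd_su)\,,\qquad (\dd_tu)^{\mathcal D}=J(\dd_su)^{\mathcal D}\,,
\end{equation}
where the superscript denotes the component in $\mathcal D$. Therefore
\begin{equation}\label{eq:subharmonic}
\Delta f=d\alpha(\dd_su,\dd_tu)=d\alpha\bigl((\dd_su)^{\mathcal D},J(\dd_su)^{\mathcal D}\bigr)\ge0\,.
\end{equation}
Since $\alpha$ vanishes on $F$, we also have $\dd_tf=0$ on the sides $t=0,1$. The strong maximum principle and the Hopf lemma now give the following, for every constant $\ell'$.
\begin{enumerate}
\item[($\ast$)] If $f-\ell's$ attains its maximum at a point where $f>0$, then it is constant near that point.
\end{enumerate}

The function $f-\ell s$ is bounded, because $u$ is asymptotic to $a$. For $\ell'>\ell$, the function $f-\ell's$ thus tends to $-\infty$ as $s\to\infty$. If it were positive somewhere, its set of maxima would be non-empty, compact, and open in $T$ by ($\ast$), which is impossible. Letting $\ell'\to\ell$ we get
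\[
f\le\ell s\,.
\]
Near the zero section we have $\sigma=|p|$, and $\nabla_sp=\dd_tq$ by \eqref{eq:CRh}. Hence $f(s,t)=s|\dot\gamma_u(t)|+O(s^2)$, and $|\dot\gamma_u|\le\ell$.

Suppose that $L(\gamma_u)=\ell$, so that $|\dot\gamma_u|\equiv\ell$. Near $(0,\frac12)$ the function $f-\ell s$ is then subharmonic and non-positive, and along $s=0$ it vanishes together with its normal derivative. By the Hopf lemma it vanishes at an interior point, and by ($\ast$) it vanishes on all of $\{s>0\}$. Now \eqref{eq:CR} and \eqref{eq:subharmonic} give $\dd_su=\ell\dd_\sigma$. So the component of $u$ in $ST^\ast M_0$ is independent of $s$, and $u=u_a$.
\end{proof}

\subsection{The trivial half strip is a non-degenerate maximum}
Let $D$ be the linearized Cauchy--Riemann operator at $u_a$. It acts on the vector fields along $u_a$ that are tangent to the boundary conditions and converge exponentially to a constant multiple of $\dd_\sigma$ as $s\to\infty$. By \eqref{eq:degree} and \eqref{eq:dim}, its index is $\ind\gamma_a$.

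Trivialize the normal bundle of $\gamma_a$ by parallel transport, and write the Jacobi equation as $\ddot x+\mathcal Rx=0$, with $\mathcal R(t)$ symmetric. On normal vector fields the Hessian of $E$ at $\gamma_a$ is twice the index form
\[
I(x)=\int_0^1\bigl(|\dot x|^2-\ip{\mathcal Rx}{x}\bigr)\,dt\,.
\]

\begin{prp}\label{prp:linear}
The operator $D$ is surjective, so that near $u_a$ the space $\M_0(a)$ is a manifold of dimension $\ind\gamma_a$. The function $u\mapsto E(\gamma_u)$ has negative definite Hessian at $u_a$.
\end{prp}

\begin{proof}
Let $v\in\ker D$ be non-zero. For $s>0$ write $v=\phi_1\dd_\sigma+\phi_2R+v^{\mathcal D}$. Since $d\alpha(\,\cdot\,,du_a)=0$, the first two equations in \eqref{eq:CR} linearize to the statement that $\phi_1+i\phi_2$ is holomorphic. This function is bounded and continuous on $T$, real for $t=0,1$ and imaginary for $s=0$. By Schwarz reflection and Liouville's theorem it is zero.

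Thus $v=(X,Y)$ with $X$ and $Y$ normal to $\gamma_a$. Put $x=X$, $z=\ell Y/|p|$ and $w=(x,z)$, so that $z/\ell$ is the variation of the unit covector $\nu=p/|p|$. In $ST^\ast M_0$, the $\mathcal D$-component of $\dd_t(q,\nu)$ is
\[
\bigl(\dd_tq-\ip{\dd_tq}{\nu}\nu,\ \nabla_t\nu\bigr)\,,
\]
and similarly for $\dd_s$. Both components vanish along $u_a$, where $\dd_tq=\ell\nu$. So no derivative of $J$ appears when we linearize the third equation in \eqref{eq:CR}, and we obtain
\begin{equation}\label{eq:lin}
(\dd_tx-z,\ \dd_tz+\mathcal Rx)=J\dd_sw\,.
\end{equation}
Here $J=J(s,t)$ is compatible with the form $\omega_0((x,z),(x',z'))=\ip z{x'}-\ip x{z'}$, which is $\ell\,d\alpha$ in these coordinates. Consider
\[
Q(s)=\int_0^1\bigl(2\ip z{\dd_tx}-|z|^2-\ip{\mathcal Rx}x\bigr)\,dt\,.
\]
Since $x=0$ for $t=0,1$, integration by parts and \eqref{eq:lin} give
\[
Q'(s)=2\int_0^1\bigl(\ip{\dd_sz}{\dd_tx-z}-\ip{\dd_sx}{\dd_tz+\mathcal Rx}\bigr)\,dt=2\int_0^1\omega_0(\dd_sw,J\dd_sw)\,dt\ge0\,.
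\]
As $s\to\infty$, the field $w$ and its derivatives tend to zero. Hence $Q(s)\to0$. Also $Q'$ is not identically zero, since $w\neq0$.

For small $s$ we have $|p|=\ell s$ and so $Y=sz$. As $Y$ is smooth and vanishes at $s=0$, the function $z$ is smooth up to $s=0$. Linearizing $\nabla_sp=\dd_tq$ there gives $z(0,t)=\dd_sY(0,t)=\dd_tx(0,t)$. With $x_0=x(0,\cdot)$ we conclude that
\[
I(x_0)=Q(0)=-\int_0^\infty Q'(s)\,ds<0\,.
\]

The map $v\mapsto x_0$ therefore embeds $\ker D$ as a subspace on which $I$ is negative definite. So $\dim\ker D\le\ind\gamma_a=\ind D$, and $D$ is surjective. Finally, $v\mapsto x_0$ is the differential of $u\mapsto\gamma_u$ at $u_a$, and $\gamma_a$ is a critical point of $E$. The Hessian of $E(\gamma_u)$ is thus $v\mapsto2I(x_0)$.
\end{proof}

\subsection{The map $\varPsi_1$ is triangular}\label{sub:triangular}

\begin{prp}\label{prp:triangular}
If $a$ has level $k$, then $\varPsi_1(a)=\pm\mathsf c_a$ modulo cells of level less than $k$.
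\end{prp}

\begin{proof}
The space $\M(e)$ consists of one constant map, which proves the claim for $e$. Let $a$ be a chord of action $\ell$, and let $Z\subset B_k$ be the union of the ascending disks of level $k$. Recall that $E\geq\ell^2$ on $Z$.

Consider first $\beta=r\circ\ev\co\M_0(a)\to B_k$. We have
\[
E(\beta(u))\le L(\gamma_u)^2\le E(\gamma_u)\,,
\]
with equalities at $u_a$. By Proposition \ref{prp:schwarz}, $\beta^{-1}(Z)=\{u_a\}$. Near $u_a$ the loops $\gamma_u$ are immersed, so $\beta$ is smooth there. By the inequalities and Proposition \ref{prp:linear}, the Hessian of $E\circ\beta$ at $u_a$ is negative definite. It is the pullback under $d\beta$ of the Hessian of $E$ at the critical point $\gamma_a$. Hence $d\beta$ is injective, and its image is a negative definite subspace of dimension $\ind\gamma_a$. Such a subspace is complementary to $T_{\gamma_a}Z_a$. So $\beta$ meets $Z$ exactly once, transversely, at $\gamma_a\in Z_a$.

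It remains to check that this persists for copies close to $F$. Take a sequence of systems of copies converging to $F$, and an element of $\Mbar(a)$ for each. Each element has one component with boundary on $S$, and its domain is $T$. By (F3), a subsequence of these components converges to a constant or to an element of some $\M_0(b)$, and the boundary loops converge together with their lengths. A non-trivial curve in the symplectization strictly lowers the action. So a non-constant limit has $\mathfrak a(b)<\ell$, unless $b=a$ and there is no breaking. Proposition \ref{prp:schwarz} now shows that for all sufficiently close copies
\begin{itemize}
\item $\ev$ maps $\Mbar(a)$ into $\varOmega_k$, and the broken half strips into $\varOmega_{k-1}$, and
\item the half strips that $r\circ\ev$ maps to $Z$ lie in an arbitrarily small neighborhood of $u_a$.
\end{itemize}
By (F2) we may use such copies, for each generator in turn. The attached collars consist of half strips with inputs of lower level, so they also map into $\varOmega_{k-1}$. Thus $\varTheta_1(a)$ is a relative cycle of $(\varOmega_k,\varOmega_{k-1})$.

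Since $D$ is surjective, the implicit function theorem identifies the part of $\M(a)$ near $u_a$ with a ball in $\M_0(a)$, on which $r\circ\ev$ is uniformly close to $\beta$. The intersection number of $r_\ast\varTheta_1(a)$ is therefore $\pm1$ with $Z_a$ and zero with the other disks in $Z$. The claim follows from the description of $\varPi_1$ in Section \ref{sub:cells}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
By Proposition \ref{prp:triangular} and induction on $k$, the map $\varPsi_1$ takes the span of the generators of level at most $k$ bijectively onto the span of the cells of level at most $k$. So $\varPsi_1$ is bijective. An $A_\infty$-homomorphism with bijective linear term has an inverse, whose terms are found recursively.
\end{proof}

\section{The action of the fundamental group}\label{sec:module}

The group ring $\Z[\pi_1(M_K)]=H_0(\varOmega)$ acts on $H_{-\ast}(\varOmega)$ through the Pontryagin product. To describe the action on Floer cohomology, let $\delta\in\pi_1(M_K,\xi)$, and let $a_\delta$ be a generator whose geodesic is a shortest loop in the class $\delta$. By \eqref{eq:degree} it has degree $0$, and it is a cocycle because there are no generators of positive degree.

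Projecting a half strip in $\M(a_\delta)$ to $M_0$ shows that its boundary loop represents $\delta$. So $[\varTheta_1(a_\delta)]\in\Z[\pi_1(M_K)]$ is a multiple of $\delta$. All shorter geodesics lie in other classes, so Proposition \ref{prp:triangular} shows that it is $\pm\delta$. We choose the sign of $a_\delta$ so that it is $\delta$, and set
\[
\delta\cdot x=\mu^2(x\otimes a_\delta)\,,\qquad x\in\HW\,.
\]

\begin{thm}\label{thm:module}
This formula makes $\HW$ a $\Z[\pi_1(M_K)]$-module, and the map $\HW\to H_{-\ast}(\varOmega_\xi M_K)$ induced by $\varPsi$ is an isomorphism of modules.
\end{thm}

\begin{proof}
When cellular and singular homology are identified by $\iota$, the map in question is the one induced by $\varTheta_1$. It is bijective by Theorem \ref{thm:iso}. Equation \eqref{eq:ainf} for $m=2$ gives, in homology,
\[
\varTheta_1(\delta\cdot x)=P\bigl(\varTheta_1(x)\otimes\varTheta_1(a_\delta)\bigr)=\delta\cdot\varTheta_1(x)\,.
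\]
So the operations $x\mapsto\delta\cdot x$ correspond, under a linear bijection, to the module structure of $H_{-\ast}(\varOmega)$. This proves both claims.
\end{proof}

\appendix

\section{Confinement of holomorphic curves}\label{sec:barrier}

The following lemma uses only the form \eqref{eq:metric} of the metric and condition (J2).

\begin{lma}\label{lma:barrier}
Let $u$ be a connected $J$-holomorphic curve of finite energy in $\widehat W_K$ or in $\R\times\dd W_K$. Assume that its boundary, if any, lies on $S$ and the copies of $F$, respectively on the cylinders over the boundaries of the copies. If $u$ has a positive puncture, and all its positive punctures are asymptotic to chords or orbits over $M_0$, then $u$ lies over $M_0$.
\end{lma}

\begin{proof}
Let $c\in(0,1)$ be a regular value of $\tau\circ u$ and of its restriction to the boundary. The hypersurface $\{\tau=c\}$ separates the target. Let $\varGamma$ be its preimage, and let $\varSigma$ be the part of the domain that maps to the side containing the handle. The hypersurface is disjoint from the copies of $F$, from their chords and from all closed Reeb orbits. So $\varGamma$ is a compact $1$-manifold whose endpoints map to $S$. Orient it as part of $\dd\varSigma$.

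The surface $\varSigma$ has no positive punctures. The Liouville form vanishes on $S$, and it tends to zero at the negative end of the symplectization. By Stokes' theorem, $\int_\varGamma u^\ast\lambda$ is the symplectic area of $u|_\varSigma$, which is non-negative.

At a point of $\varGamma$ choose a conformal coordinate $s+it$ such that $\dd_t$ is a positive tangent vector of $\varGamma$. Then $\dd_s$ points out of $\varSigma$, so $\dd_s(\tau\circ u)<0$. Equation \eqref{eq:CRh} holds near $\varGamma$ by (J2), with $\rho=|p|$ in the symplectization. Together with \eqref{eq:V}, it shows that the function $G=\ip pV\circ u$ satisfies
\[
\dd_tG=\ip{\nabla_tp}{V}+\ip p{\nabla_tV}
=-\rho\,\varphi(c)\,\dd_s(\tau\circ u)+\varphi'(c)\,\lambda(\dd_tu)>\varphi'(c)\,\lambda(\dd_tu)\,.
\]
The function $G$ vanishes at the endpoints of $\varGamma$. If $\varGamma$ were non-empty we would get
\[
0=\int_\varGamma dG>\varphi'(c)\int_\varGamma u^\ast\lambda\ge0\,.
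\]
Hence $u$ misses $\{\tau=c\}$ for almost every $c\in(0,1)$. Since $u$ is connected and has a puncture over $M_0$, it lies over $M_0$.
\end{proof}

For a building, apply the lemma from the top level downwards. The negative punctures of each level then lie over $M_0$, and they are the positive punctures of the next level.

\begin{thebibliography}{BEHWZ03}

\bibitem[Abo12]{Abo}
M.~Abouzaid, \emph{On the wrapped Fukaya category and based loops}, J. Symplectic Geom. \textbf{10} (2012), 27--79.

\bibitem[AS06]{AS06}
A.~Abbondandolo and M.~Schwarz, \emph{On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. \textbf{59} (2006), 254--316.

\bibitem[AS10]{AbS}
M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. \textbf{14} (2010), 627--718.

\bibitem[AS15]{AS15}
A.~Abbondandolo and M.~Schwarz, \emph{The role of the Legendre transform in the study of the Floer complex of cotangent bundles}, Comm. Pure Appl. Math. \textbf{68} (2015), 1885--1945.

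\bibitem[Asp19]{Asp}
J.~Asplund, \emph{Fiber Floer cohomology and conormal stops}, arXiv:1912.02547.

\bibitem[BEHWZ03]{BEHWZ}
F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. \textbf{7} (2003), 799--888.

\bibitem[CEL10]{CEL}
K.~Cieliebak, T.~Ekholm and J.~Latschev, \emph{Compactness for holomorphic curves with switching Lagrangian boundary conditions}, J. Symplectic Geom. \textbf{8} (2010), 267--298.

\bibitem[CELN17]{CELN}
K.~Cieliebak, T.~Ekholm, J.~Latschev and L.~Ng, \emph{Knot contact homology, string topology, and the cord algebra}, J. \'Ec. polytech. Math. \textbf{4} (2017), 661--780.

\bibitem[CL09]{CL}
K.~Cieliebak and J.~Latschev, \emph{The role of string topology in symplectic field theory}, CRM Proc. Lecture Notes \textbf{49}, Amer. Math. Soc., 2009, 113--146.

\bibitem[Dra04]{Dra}
D.~Dragnev, \emph{Fredholm theory and transversality for noncompact pseudoholomorphic maps in symplectizations}, Comm. Pure Appl. Math. \textbf{57} (2004), 726--763.

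\bibitem[Dui76]{Dui}
J.~J.~Duistermaat, \emph{On the Morse index in variational calculus}, Adv. Math. \textbf{21} (1976), 173--195.

\bibitem[EES07]{EES}
T.~Ekholm, J.~Etnyre and M.~Sullivan, \emph{Legendrian contact homology in $P\times\mathbb R$}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3301--3335.

\bibitem[Ekh19]{Ekh}
T.~Ekholm, \emph{Holomorphic curves for Legendrian surgery}, arXiv:1906.07228.

\bibitem[EL23]{EL}
T.~Ekholm and Y.~Lekili, \emph{Duality between Lagrangian and Legendrian invariants}, Geom. Topol. \textbf{27} (2023), 2049--2179.

\bibitem[GPS20]{GPS20}
S.~Ganatra, J.~Pardon and V.~Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{131} (2020), 73--200.

\bibitem[GPS24]{GPS24}
S.~Ganatra, J.~Pardon and V.~Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. \textbf{199} (2024), 943--1042.

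\bibitem[LS91]{LS}
L.~Lempert and R.~Sz\H{o}ke, \emph{Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. \textbf{290} (1991), 689--712.

\bibitem[Mar06]{Mar}
M.~Markl, \emph{Transferring $A_\infty$ (strongly homotopy associative) structures}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{79} (2006), 139--151.

\bibitem[Mil63]{Mil}
J.~Milnor, \emph{Morse theory}, Ann. of Math. Studies \textbf{51}, Princeton University Press, 1963.

\bibitem[RS95]{RS95}
J.~Robbin and D.~Salamon, \emph{The spectral flow and the Maslov index}, Bull. London Math. Soc. \textbf{27} (1995), 1--33.

\bibitem[RS01]{RS01}
J.~Robbin and D.~Salamon, \emph{Asymptotic behaviour of holomorphic strips}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{18} (2001), 573--612.

\end{thebibliography}
\end{document}
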